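\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\newcommand{\sign}{\operatorname{sign}}

\title{A short proof of the discrete-to-continuum limit\\ of annihilating charges in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ positive and negative charges on the real line which interact through the
logarithmic potential and annihilate when they meet. Van Meurs, Peletier and Po\v z\'ar
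proved that the cumulative charge converges, as $n\to\infty$, to the viscosity solution of a
nonlocal Hamilton--Jacobi equation.

We give a short, self-contained proof of their theorem under the same hypotheses. It rests on
a single maximum principle for the particle system. The contact point in this principle is
chosen away from the collisions, and the singular part of the force is bounded by counting
integers. The proof needs no viscosity theory at finite $n$ and no asymptotics of colliding
trajectories. It also yields convergence uniformly in space, with an explicit error bound.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the particle system
\begin{equation}\label{Pn}\tag{$P_n$}
 \left\{\begin{aligned}
  &\frac{dx_i}{dt}=\frac1n\sum_{j\ne i}\frac{b_ib_j}{x_i-x_j},\qquad t>0,\ i=1,\dots,n,\\
  &\text{opposite charges annihilate when they meet,}
 \end{aligned}\right.
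\end{equation}
with positions $x_i\in\R$ and charges $b_i\in\{-1,0,1\}$. An annihilated particle receives the
charge $0$, and terms with $b_ib_j=0$ are left out of the sum. We describe the state of the
system by its cumulative charge
\begin{equation}\label{un}
 u_n(t,x):=\frac1n\sum_{i\,:\,x_i(t)\le x}b_i(t),\qquad u_n^\circ:=u_n(0,\cdot).
\end{equation}
The main theorem of Van Meurs, Peletier and Po\v z\'ar \cite[Th.~4.1]{vMPP22} says that $u_n$
converges to the viscosity solution of
\begin{equation}\label{HJ}\tag{HJ}
 u_t=\cI[u]\,|u_x|,\qquad
 \cI[u](t,x):=\mathrm{pv}\!\int_\R\big(u(t,x+z)-u(t,x)\big)\frac{dz}{z^2}.
\end{equation}
Our aim is a simpler proof of that theorem.

\subsection{Motivation}

System \eqref{Pn} models parallel dislocations in one slip plane, and \eqref{HJ} is the
integrated equation for their density. The viscosity theory of \eqref{HJ} was developed in
\cite{IMR08,BKM10}. Forcadel, Imbert and Monneau \cite{FIM09} derived \eqref{HJ} from particles
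of one sign, which never collide. With both signs, collisions do occur, and the velocities blow
up as a collision approaches.

The proof in \cite{vMPP22} deals with this by turning \eqref{Pn} into a Hamilton--Jacobi
equation of its own, with a singular and discontinuous Hamiltonian. That equation needs a
tailored notion of solution and a comparison principle. To check that $u_n$ solves it at the
collision points, one needs square-root bounds on the colliding trajectories from above and from
below. Two consistency estimates and a second comparison principle, now for \eqref{HJ}, complete
the argument. The extension to other potentials in \cite{vM23} follows the same plan. We show
that the intermediate equation can be dispensed with, and the analysis at the collision points
along with it.

\subsection{Solvability of the ODE}

The only information on \eqref{Pn} that we need is that $u_n$ is well defined.

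\begin{mthm}
(See Theorem~\ref{t:Pn}.) System \eqref{Pn} has a global solution in the sense of
Definition~\ref{d:Pn}, and it is unique up to relabeling.
\end{mthm}

This is part of \cite[Th.~2.4]{vMPP22}. We include a proof, built on two ideas from that paper:
the singularity cancels in symmetric sums, and the smallest gap between neighbors of equal sign
cannot shrink. We obtain the second fact in a few lines by comparing $u_n$ with a translate of
itself.

\subsection{The many-particle limit $n\to\infty$}

\begin{mthm}
(See Theorem~\ref{t}.) Let $u_n^\circ\to u^\circ$ uniformly, where $u^\circ$ is bounded and
uniformly continuous with modulus $\omega$. Then \eqref{HJ} has a unique viscosity solution $u$
with initial datum $u^\circ$, and $u_n\to u$ uniformly on $[0,T]\times\R$ for every $T$. The
function $u$ is bounded and uniformly continuous on $[0,\infty)\times\R$, and each $u(t,\cdot)$
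has the modulus $\omega$.
\end{mthm}

The proof uses three observations.
\begin{enumerate}
\item \emph{Collisions can be avoided.} If $W$ is continuous, then $\sup_x(u_n-W)$ can only
jump downwards in time. It therefore passes through every level on its way up. For all but
finitely many levels, the first passage is not at a collision time.
\item \emph{Nearby particles can be counted.} The function $u_n$ takes values in $\frac1n\Z$. If
a parabola touches it from above at a particle, then the force from nearby particles is bounded,
on the side that matters, in terms of the number of points of $\frac1n\Z$ in a short interval
(Lemma~\ref{l:count}). The resulting estimate does not degenerate at small slopes.
\item \emph{One comparison suffices.} The first two observations give a maximum principle in
which $u_n$ obeys the limit equation up to an error $O(n^{-1/2})$ (Theorem~\ref{t:MP}). Hence
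$u_n$ can be compared directly with any sub- or supersolution of \eqref{HJ}
(Theorem~\ref{t:CP}). This gives convergence and uniqueness together.
\end{enumerate}

\subsection{Discussion}

\paragraph{Origin of the ingredients}
The representation of the force as an integral of the step function comes from
\cite{FIM09,vMPP22}, and the barriers in Lemma~\ref{l:barrier} are those used in
\cite{BKM10,vMPP22}. Comparing a monotone approximation directly with the viscosity solution is
the method of Crandall and Lions \cite{CL84} for difference schemes. Inf-convolutions and
half-relaxed limits are standard tools; see \cite{BS91,CIL92}. For the Dyson model, in which all
charges are equal, Bertucci, Debbah, Lasry and Lions \cite{BDLL22} also identify the limit of the
counting function as a viscosity solution. None of our proofs invokes a result from these papers.

\paragraph{Rate of convergence}
For Lipschitz $u^\circ$, the estimate \eqref{rate} below bounds the error on $[0,T]\times\R$ by
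$\|u_n^\circ-u^\circ\|_\infty+O(n^{-1/6})$. We know of no earlier rate for \eqref{Pn} with both
signs, and we do not claim that the exponent is sharp.

\paragraph{Finer properties of the particle system}
The paper \cite{vMPP22} also proves stability of the trajectories and bounds on their behavior
at collisions; see \cite{dJvM23} for later work on their regularity. These separate results are
neither used nor reproved here.

\paragraph{Organization of the paper}
Section~\ref{s:Pn} constructs the solution of \eqref{Pn}. Section~\ref{s:HJ} contains the maximum
principle and the comparison with \eqref{HJ}. The main theorem follows in Section~\ref{s:lim}.

\section{Solvability and properties of $(P_n)$}\label{s:Pn}

Fix $n\ge2$ and write $\e:=1/n$. A particle is \emph{charged} if $b_i\neq0$. We use the state
space and the solution concept of \cite[Def.~2.1]{vMPP22}:
\[
 \cZ_n:=\big\{(\bx,\bb)\in\R^n\times\{-1,0,1\}^n:\ x_i<x_j\text{ whenever }i<j
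 \text{ and }b_ib_j\ne0\big\}.
\]

\begin{defn}[Solution to $(P_n)$]\label{d:Pn}
A map $(\bx,\bb):[0,\infty)\to\cZ_n$ solves \eqref{Pn} if, for some finite set
$S\subset(0,\infty)$,
\begin{enumerate}[(i)]
\item $\bx$ is continuous, and outside $S$ it is $C^1$ and satisfies the ODE;
\item each $b_i$ is right-continuous, and is constant except for at most one jump, from $\pm1$
to $0$, at a time in $S$;
\item\label{d:cons} for all $\tau\in S$ and $y\in\R$ we have
$\sum_{i\,:\,x_i(\tau)=y}\big(b_i(\tau)-b_i(\tau-)\big)=0$.
\end{enumerate}
\end{defn}

Reversing all charges gives another solution and turns $u_n$ into $-u_n$. Arguments
``by symmetry'' refer to this operation.

We work with the version of $u_n$ which takes the larger value at each spatial jump:
\[
 U(t,x)=U_n(t,x):=\e\,\#\{i:b_i(t)=1,\ x_i(t)\le x\}-\e\,\#\{i:b_i(t)=-1,\ x_i(t)<x\}.
\]
Thus $U(t,x)=\max\{u_n(t,x-),u_n(t,x+)\}\ge u_n(t,x)$, and $U$ takes values in
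$\e\Z\cap[-1,1]$. Two properties follow directly from Definition~\ref{d:Pn}.
\begin{enumerate}[(a)]
\item\label{U:const} If $x\notin\{x_1(t),\dots,x_n(t)\}$, then $U$ is constant near $(t,x)$. For
$t\in S$ this is the conservation of charge in \eqref{d:cons}.
\item\label{U:usc} For each $t\geq 0$ and all small $h>0$, $U$ is upper semi-continuous on
$[t,t+h]\times\R$, because $\bb$ is constant on $[t,t+h]$.
\end{enumerate}

\begin{lem}[Velocity formula]
At any time at which the ODE holds, each charged particle satisfies, with the time variable
omitted,
\begin{equation}\label{vel}
 -b_i\dot x_i=\int_0^\infty\big(U(x_i+z)+U(x_i-z)-2U(x_i)+\e\big)\frac{dz}{z^2}.
\end{equation}
\end{lem}

\begin{proof}
Particle $i$ contributes $-\e$ to $U(x_i+z)+U(x_i-z)-2U(x_i)$, which cancels the term $+\e$. Any
other charged particle $j$ contributes $0$ for $z<|x_j-x_i|$ and $\e b_j\sign(x_j-x_i)$ for
$z>|x_j-x_i|$. Its contribution to the integral is therefore $\e b_j/(x_j-x_i)$.
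\end{proof}

\begin{thm}[Existence and uniqueness]\label{t:Pn}
For every initial datum in $\cZ_n$, \eqref{Pn} has a solution. It is unique up to relabeling; in
particular, $u_n$ is unique.
\end{thm}

\begin{proof}
Particles without charge stay at rest and exert no force, so we leave them out of the numbering.
Let $[0,\tau)$ be the maximal interval on which the ODE has a solution with distinct positions.
On this interval \eqref{d:cons} forbids any change of charge, so the classical solution is the
only one. If $\tau=\infty$ we are done. Suppose that $\tau<\infty$.

\smallskip
\emph{The limit $\bx(\tau-)$ exists.} For $f\in C^2(\R)$,
\[
 \Big|\frac d{dt}\sum_if(x_i)\Big|
 =\Big|\e\sum_{i<j}b_ib_j\frac{f'(x_i)-f'(x_j)}{x_i-x_j}\Big|\le n\|f''\|_\infty .
\]
The choice $f(x)=x^2$ shows that $\bx$ is bounded on $[0,\tau)$. The choices $f\in C_c^2(\R)$
show that all accumulation points of $\bx(t)$ as $t\nearrow\tau$ define the same measure
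$\sum_i\delta_{x_i}$. Since they are ordered vectors, they coincide.

\smallskip
\emph{Neighbors of equal sign stay apart.} Let $d(t)$ be the smallest of the gaps $x_{i+1}-x_i$
with $b_i=b_{i+1}=1$, if there are any. An interval $(y,y+d]$ contains no such pair, so its net
charge is at most $1$. Hence $U(y+d)\le U(y)+\e$ for almost every $y$. For a pair which attains
the minimum we have $x_{i+1}=x_i+d$ and $U(x_{i+1})=U(x_i)+\e$. The integrand in \eqref{vel} for
$i+1$ is thus at most that for $i$, and $\dot x_{i+1}\ge\dot x_i$. As $d$ is a minimum of
finitely many $C^1$ functions, it is non-decreasing. By symmetry the same holds for negative
neighbors.

\smallskip
\emph{Restart.} It follows that particles with a common limit at $\tau$ have alternating signs,
so each such group has net charge $0$ or $\pm1$. Condition \eqref{d:cons} and the definition of
$\cZ_n$ then leave exactly one continuation, up to a choice of label. In the first case the whole
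group annihilates, and in the second a single particle of the majority sign survives. We restart
the ODE from this state. By maximality of $\tau$ at least two particles have annihilated, so
there are at most $n/2$ restarts.
\end{proof}

\section{The Hamilton--Jacobi equation}\label{s:HJ}

\subsection{Notation and viscosity solutions}

Let $Q:=(0,\infty)\times\R$. We write $w^*$ and $w_*$ for the upper and lower semi-continuous
envelopes of $w$ on $\ov Q$, and $BUC$ for the bounded uniformly continuous functions. For
$\rho>0$, $w$ bounded and $\phi$ of class $C^2$, set
\begin{align*}
 \cJ_\rho[w](t,x)&:=\int_{|z|>\rho}\big(w(t,x+z)-w(t,x)\big)\frac{dz}{z^2},\\
 \cI_\rho[\phi,w](t,x)&:=\int_{|z|<\rho}\big(\phi(t,x+z)-\phi(t,x)-z\phi_x(t,x)\big)
 \frac{dz}{z^2}+\cJ_\rho[w](t,x).
\end{align*}

\begin{defn}[Viscosity solutions]\label{d:VS}
Call $\phi\in C^2(Q)$ admissible at $(t,x)\in Q$ if $\phi_x(t,x)\ne0$, or if
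$\phi(s,y)=c|y-x|^4+g(s)$ for some constant $c$ and function $g$. A bounded upper
semi-continuous $w:\ov Q\to\R$ is a subsolution of \eqref{HJ} if
\begin{equation}\label{sub}
 \phi_t(t,x)\le|\phi_x(t,x)|\,\cI_\rho[\phi,w](t,x)\qquad\text{for all }\rho>0
\end{equation}
whenever $w-\phi$ attains its maximum over $Q$ at a point $(t,x)$ at which $\phi$ is admissible.
A function $v$ is a supersolution if $-v$ is a subsolution. A function $u$ is a viscosity
solution with initial datum $u^\circ$ if $u^*$ is a subsolution, $u_*$ is a supersolution, and
$u^*(0,\cdot)=u_*(0,\cdot)=u^\circ$.
\end{defn}

This is the notion of solution in \cite[Def.~3.9]{vMPP22}, where the value of $\rho$ is
immaterial. The definition in \cite{IMR08} asks for \eqref{sub} for all test functions,
admissible or not. We prove existence with all test functions and uniqueness with admissible ones
only, so our results hold for either definition.

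\subsection{A maximum principle at $\e>0$}

\begin{thm}[Maximum principle for $(P_n)$]\label{t:MP}
Let $0\le t_0<t_1$ and $R>0$, and let $W$ be continuous on $D:=[t_0,t_1]\times\R$. Suppose that
$U\le W$ wherever $t=t_0$ or $|x|\ge R$, but not on all of $D$. Then there is a point
$(t,x)\in D$ with the following two properties.
\begin{enumerate}[(i)]
\item\label{MP:max} $(U-W)(t,\cdot)$ has a positive global maximum at $x$.
\item\label{MP:ineq} Let $L>0$ and $\rho:=\sqrt\e/L$. Let $\phi\in C^2(D)$ satisfy $\phi\ge W$
with equality at $(t,x)$, $|\phi_x(t,x)|\le L$, and $\phi_{xx}(t,\cdot)\le L^2$ on
$(x-\rho,x+\rho)$. Then
\begin{equation}\label{MP}
 \phi_t(t,x)\le|\phi_x(t,x)|\,\cJ_\rho[U](t,x)+13L^2\sqrt\e .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Choice of the point.} Let $m(s):=\max\{0,\sup_y(U-W)(s,y)\}$; only $|y|\le R$ matters here.
Omitting the points $y=x_i(s)$ does not change the supremum, so $m$ is lower semi-continuous by
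\eqref{U:const}. By \eqref{U:usc} it is then right-continuous. Since $S$ is finite, we can pick a
level $\lambda\in(0,\sup m)$ which $m$ does not take on $S$. Set
\[
 t:=\inf\{s\in[t_0,t_1]:m(s)>\lambda\}.
\]
Right-continuity gives $m(t)\ge\lambda$, so $t>t_0$, and lower semi-continuity then gives
$m(t)\le\lambda$. Hence $m(t)=\lambda$ and $t\notin S$. Let $x$ maximize the upper
semi-continuous function $(U-W)(t,\cdot)$. Then \eqref{MP:max} holds, and for any $\phi$ as in
\eqref{MP:ineq},
\begin{equation}\label{touch}
 U(s,y)-U(t,x)\le\phi(s,y)-\phi(t,x)\qquad\text{for }t_0\le s\le t,\ y\in\R .
\end{equation}

\emph{The inequality.} Let $p:=\phi_x(t,x)$. If there is no charged particle at $x$ at time $t$,
then $U$ is constant near $(t,x)$. In that case \eqref{touch} gives $p=0$ and $\phi_t(t,x)\le0$,
so \eqref{MP} holds.

Otherwise $x=x_i(t)$ with $b_i\ne0$. For small $z>0$ we have $U(t,x+b_iz)=U(t,x)$, so
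\eqref{touch} gives $b_ip\ge0$, that is, $p=b_i|p|$. Since $t\notin S$, the function
$s\mapsto U(s,x_i(s))$ is constant near $t$, so \eqref{touch} also gives
$\phi_t(t,x)+p\dot x_i(t)\le0$. With $f(z):=U(t,x+z)-U(t,x)$, formula \eqref{vel} turns this into
\[
 \phi_t(t,x)\le|p|\int_0^\rho\big(f(z)+f(-z)+\e\big)\frac{dz}{z^2}
 +|p|\,\cJ_\rho[U](t,x)+\frac{|p|\e}{\rho}.
\]
We may assume that $p\ne0$. The last term is at most $L^2\sqrt\e$. By \eqref{touch},
$f(z)\le pz+\frac12L^2z^2$ for $|z|<\rho$. Lemma~\ref{l:count} below therefore bounds the first
term by $3L^2(\e+2\sqrt\e+\e)\le12L^2\sqrt\e$.
\end{proof}

\begin{lem}[Counting lemma]\label{l:count}
Let $p\ne0$ and $K,\rho>0$. If $f:(-\rho,\rho)\to\e\Z$ is measurable and $f(z)\le pz+Kz^2$, then
\[
 |p|\int_0^\rho\big(f(z)+f(-z)+\e\big)_+\frac{dz}{z^2}\le6K\big(\e+2|p|\rho+2K\rho^2\big).
\]
\end{lem}

\begin{proof}
After a reflection, $p>0$. The quantity $(f(z)+f(-z)+\e)_+$ is $\e$ times the number of integers
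$k$ with $-f(-z)\le k\e\le f(z)$. Each such $k$ satisfies $|pz-k\e|\le Kz^2$. The integral is
therefore at most
\[
 \e\sum_{k\in\Z}\int_{A_k}\frac{dz}{z^2},\qquad A_k:=\{z\in(0,\rho):|pz-k\e|\le Kz^2\}.
\]
If $A_k$ is nonempty, then $|k|\e\le p\rho+K\rho^2$, which leaves at most
$1+2(p\rho+K\rho^2)/\e$ values of $k$. It remains to show that each term of the sum is at most
$6K/p$.

The $k$th term is the length of the set of all $\xi=1/z$ with $z\in A_k$. These $\xi$ satisfy
$|p-k\e\xi|\le K/\xi$. If $\xi>2K/p$, then this forces $k\e\xi>p/2$, and dividing by $k\e$ gives
\[
 \Big|\frac p{k\e}-\xi\Big|\le\frac K{k\e\xi}<\frac{2K}p .
\]
So the set is covered by $(0,2K/p]$ and one interval of length $4K/p$.
\end{proof}

\subsection{Comparison with the limiting equation}

From now on $u^\circ\in BUC(\R)$, and
$\omega(\delta):=\sup_{|x-y|\le\delta}|u^\circ(x)-u^\circ(y)|$ is its modulus of continuity.

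\begin{thm}[Comparison of $(P_n)$ with (HJ)]\label{t:CP}
Let $v$ be a supersolution of \eqref{HJ} with $v(0,\cdot)\ge u^\circ$, and let
$A:=1+2\|v\|_\infty$. Then for all $n\ge2$, $\delta>0$ and $(t,x)\in\ov Q$,
\[
 u_n(t,x)-v(t,x)\le\|u_n^\circ-u^\circ\|_\infty+\omega(\delta)+\frac{735A^2\,t}{\delta^2\sqrt n}.
\]
If instead $v$ is a subsolution with $v(0,\cdot)\le u^\circ$, then the same bound holds for
$v-u_n$.
\end{thm}

\begin{proof}
By symmetry it is enough to treat supersolutions. Fix $T>0$ and
$c>\|u_n^\circ-u^\circ\|_\infty+\omega(\delta)$, and set
\[
 L:=\frac{7A}\delta,\qquad\rho:=\frac{\sqrt\e}L\le\delta,\qquad\sigma:=15L^2\sqrt\e,\qquad
 \chi(x):=\frac{2Ax^2}{R^2+x^2}.
\]
We show that $U\le v+\chi+\sigma t+c$ on $[0,T]\times\R$ for all large $R$. This suffices, since
$\chi\to0$ pointwise as $R\to\infty$. Note that $\|\chi'\|_\infty$ and $\|\chi''\|_\infty$ also
tend to $0$. So does $\|\cJ_\rho[\chi]\|_\infty$, because
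$|\chi(x+z)-\chi(x)|\le\min\{2A,\|\chi'\|_\infty|z|\}$.

\smallskip
\emph{The barrier.} We have $U(0,x)-v(0,y)<c$ for $|x-y|\le\delta$. By \eqref{U:usc}, the lower
semi-continuity of $v$ and compactness, there is an $h>0$ such that
\begin{equation}\label{init}
 U(t,x)-v(s,y)<c\qquad\text{for }0\le t,s\le h,\quad|x|\le R,\quad|x-y|\le\delta .
\end{equation}
With $G(t,x):=A(t^2/h^2+x^4/\delta^4)$, define
\[
 W(t,x):=\min_{(s,y)\in\ov Q}\big\{v(s,y)+G(t-s,x-y)\big\}+\chi(x)+\sigma t+c .
\]
The minimum is at most $v(t,x)$, so it is enough to prove that $U\le W$. At any minimizer we have
$G\le2\|v\|_\infty<A$, and thus $|t-s|\le h$ and $|x-y|\le\delta$. In particular $W$ is locally
Lipschitz. For $|x|\ge R$ we have $W\ge A-\|v\|_\infty\ge1\ge U$. For $|x|\le R$,
\eqref{init} shows that $U(t,x)<W(t,x)$ if $t=0$ or if a minimizer has $s=0$.

Suppose that $U\le W$ fails on $[0,T]\times\R$. Let $(t,x)$ be the point given by
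Theorem~\ref{t:MP}, and let $(s,y)$ be a minimizer for it. As $U(t,x)>W(t,x)$, we have $s>0$. Let
$q$ and $p$ be the values of $G_t$ and $G_x$ at $(t-s,x-y)$. Then
\begin{equation}\label{Gbd}
 |p|\le4A/\delta<L,\qquad G_{xx}\le48A/\delta^2<L^2\quad\text{on }\R\times[-2\delta,2\delta].
\end{equation}

\emph{Two inequalities.} Let $\psi(s',y'):=-G(t-s',x-y')$. Then $v-\psi$ has a global minimum at
$(s,y)$. The function $\psi$ is admissible there, because $p=0$ only if $x=y$. Since $v$ is a
supersolution, \eqref{Gbd} yields
\begin{equation}\label{ineq1}
 q\ge|p|\big(\cJ_\rho[v](s,y)-L^2\rho\big)\ge|p|\,\cJ_\rho[v](s,y)-L^2\sqrt\e .
\end{equation}
Next, $\phi(t',x'):=v(s,y)+G(t'-s,x'-y)+\chi(x')+\sigma t'+c$ satisfies $\phi\ge W$ with equality
at $(t,x)$. By \eqref{Gbd} it meets the other conditions of Theorem~\ref{t:MP}\eqref{MP:ineq} when
$R$ is large. Hence
\begin{equation}\label{ineq2}
 q+\sigma\le|p+\chi'(x)|\,\cJ_\rho[U](t,x)+13L^2\sqrt\e .
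\end{equation}

\emph{The contradiction.} By Theorem~\ref{t:MP}\eqref{MP:max}, and by using $(s,y+z)$ as a
competitor in $W(t,x+z)$,
\[
 U(t,x+z)-U(t,x)\le W(t,x+z)-W(t,x)\le v(s,y+z)-v(s,y)+\chi(x+z)-\chi(x)
\]
for all $z$. Thus $\cJ_\rho[U](t,x)\le\cJ_\rho[v](s,y)+\cJ_\rho[\chi](x)$. We subtract
\eqref{ineq1} from \eqref{ineq2} and use $|\cJ_\rho[U]|\le4/\rho$ to find
\[
 15L^2\sqrt\e=\sigma\le14L^2\sqrt\e+\frac4\rho\|\chi'\|_\infty+L\|\cJ_\rho[\chi]\|_\infty .
\]
This is false for large $R$.
\end{proof}

\section{Passing to the limit $n\to\infty$}\label{s:lim}

\begin{thm}[Main theorem]\label{t}
For each $n\ge2$, let $u_n$ be given by \eqref{un} for the solution of \eqref{Pn} with some
initial datum in $\cZ_n$. Assume that $u_n^\circ\to u^\circ$ uniformly, with
$u^\circ\in BUC(\R)$. Then \eqref{HJ} has exactly one viscosity solution $u$ with initial datum
$u^\circ$, and $u_n\to u$ uniformly on $[0,T]\times\R$ for every $T>0$. More precisely, with an
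absolute constant $C$,
\begin{equation}\label{rate}
 \|u_n(t,\cdot)-u(t,\cdot)\|_\infty\le\|u_n^\circ-u^\circ\|_\infty+\omega(\delta)
 +\frac{Ct}{\delta^2\sqrt n}\qquad\text{for all }t\ge0,\ \delta>0 .
\end{equation}
Moreover, $u\in BUC([0,\infty)\times\R)$, and the modulus of continuity $\omega$ of $u^\circ$ is
a modulus of continuity of $u(t,\cdot)$ for every $t>0$.
\end{thm}

\begin{proof}
Let $w$ be any subsolution and $v$ any supersolution with $w(0,\cdot)\le u^\circ\le v(0,\cdot)$.
Theorem~\ref{t:CP} with $\delta=n^{-1/8}$ gives $w-o(1)\le u_n\le v+o(1)$ at every point as
$n\to\infty$. Hence
\begin{equation}\label{order}
 w\le v\qquad\text{on }\ov Q .
\end{equation}
In particular there is at most one viscosity solution with initial datum $u^\circ$.

To find one, define on $\ov Q$ the half-relaxed limits
\[
 \ov u(t,x):=\limsup_{n\to\infty,\ (s,y)\to(t,x)}u_n(s,y),\qquad
 \underline u(t,x):=\liminf_{n\to\infty,\ (s,y)\to(t,x)}u_n(s,y).
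\]
They are upper and lower semi-continuous respectively, they satisfy
$-1\le\underline u\le\ov u\le1$, and they do not change if $u_n$ is replaced by $U_n$. By
Lemma~\ref{l:barrier} below with $t_0=0$ and $\delta\to0$, both equal $u^\circ$ at $t=0$. By
Lemma~\ref{l:sub} below, $\ov u$ is a subsolution, and by symmetry $\underline u$ is a
supersolution. Now \eqref{order} shows that $u:=\ov u=\underline u$ is a continuous viscosity
solution. Theorem~\ref{t:CP} with $v=u$, for which $A\le3$, gives \eqref{rate}. The choice
$\delta=n^{-1/8}$ gives the uniform convergence.

For $y\in\R$, the function $u(t,x+y)+\omega(|y|)$ is a supersolution which is at least $u^\circ$
at $t=0$. By \eqref{order} it lies above $u$, so $u(t,\cdot)$ has the modulus $\omega$. We can
therefore apply Lemma~\ref{l:barrier} at any $t_0\ge0$ with $g=u(t_0,\cdot)$, and obtain
\[
 |u(t,x)-u(t_0,x)|\le2\omega(\delta)+\delta+C_\delta(t-t_0)
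 \qquad\text{for all }t\ge t_0,\ x\in\R,\ \delta>0 .
\]
Hence $u\in BUC([0,\infty)\times\R)$.
\end{proof}

It remains to prove the two lemmas. Both are direct applications of Theorem~\ref{t:MP}.

\begin{lem}\label{l:barrier}
For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, with the
following property. If $t_0\ge0$ and $u_n(t_0,\cdot)$ converges uniformly to a function $g$ with
modulus $\omega$, then for all large $n$,
\[
 |u_n(t,x)-g(x)|\le2\omega(\delta)+\delta+C_\delta(t-t_0)\qquad\text{for all }t\ge t_0,\ x\in\R .
\]
\end{lem}

\begin{proof}
Let $g_\delta$ be the mollification of $g$ with radius $\delta$, so that
$|g_\delta-g|\le\omega(\delta)$. Since $|g|\le1$, we have $|g_\delta'|,|g_\delta''|\le L$ for some
$L=L(\delta)\ge1$. Splitting the integral at $|z|=1$ gives $|\cJ_\rho[g_\delta]|\le L+4\le5L$ for
every $\rho>0$. Set
\[
 W(t,x):=g_\delta(x)+\omega(\delta)+\delta+19L^2(t-t_0).
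\]
For large $n$ we have $U\le W$ at $t=t_0$. On any interval $[t_0,t_1]$ this inequality persists
for large $|x|$, where $U$ does not depend on $t$. If it failed elsewhere, then
Theorem~\ref{t:MP} with $\phi=W$ would give a point at which
$\cJ_\rho[U]\le\cJ_\rho[W]\le5L$ and $19L^2\le5L^2+13L^2$, which is absurd. So $u_n\le W$, and
the upper bound holds with $C_\delta=19L^2$. The lower bound follows by symmetry.
\end{proof}

\begin{lem}\label{l:sub}
The function $\ov u$ satisfies \eqref{sub} at every global maximum of $\ov u-\phi$ in $Q$, for
every $\phi\in C^2(Q)$.
\end{lem}

\begin{proof}
Fix $\rho>0$, and let the maximum be attained at $(\ov t,\ov x)$. We may take its value to be
$0$. By adding $\mu(|t-\ov t|^2+|x-\ov x|^2)$ to $\phi$ and letting $\mu\searrow0$ at the end, we
may also assume that
\[
 \phi\ge\ov u+\mu\big(|t-\ov t|^2+|x-\ov x|^2\big)\qquad\text{on }Q .
\]
By the definition of $\ov u$ there are, along a subsequence, numbers $\theta_n\to0$ for which the
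sets
\[
 E_n:=\big\{(t,x)\in[\ov t/2,2\ov t\,]\times\R:\ U_n(t,x)>\phi(t,x)-\theta_n\big\}
\]
are nonempty. These sets are uniformly bounded, and any accumulation point of a sequence with
$n$th term in $E_n$ satisfies $\ov u\ge\phi$. Hence they shrink to $(\ov t,\ov x)$.

For large $n$, Theorem~\ref{t:MP} thus applies to $W=\phi-\theta_n$ and provides a point
$(t_n,x_n)\in E_n$. Then $(t_n,x_n)\to(\ov t,\ov x)$ and
$U_n(t_n,x_n)\to\ov u(\ov t,\ov x)$. We use \eqref{MP} for the test function $W$, with $L$
independent of $n$ and with radius $\rho_n=1/(L\sqrt n)<\rho$. For $\rho_n<|z|<\rho$ we bound the
increments of $U_n$ by those of $\phi$, using Theorem~\ref{t:MP}\eqref{MP:max}. This gives, at
$(t_n,x_n)$,
\[
 \phi_t\le|\phi_x|\bigg(\int_{\rho_n<|z|<\rho}\big(\phi(t_n,x_n+z)-\phi-z\phi_x\big)
 \frac{dz}{z^2}+\cJ_\rho[U_n]\bigg)+\frac{13L^2}{\sqrt n},
\]
where the odd term $z\phi_x$ integrates to zero. The integral converges by dominated convergence,
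and Fatou's lemma gives
$\limsup_n\cJ_\rho[U_n](t_n,x_n)\le\cJ_\rho[\ov u](\ov t,\ov x)$. In the limit we obtain
\eqref{sub}.
\end{proof}

\end{document}
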